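\documentclass[preprint,12pt,authoryear,nopreprintline]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\ACC}{\mathrm{ACC}}
\newcommand{\REJ}{\mathrm{REJ}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\begin{frontmatter}

\title{Characterization of the Complexity of Persistent and Settled Equilibria in Extensive-Form Games: Unconditional Limits of the Sequence Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

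\begin{abstract}
The sequence form makes it possible to compute Nash, perfect and normal-form proper equilibria of an extensive-form game without constructing its normal form. We prove that the exponential cost of the normal form cannot be avoided for two established ways of selecting among proper equilibria: the persistence of Kalai and Samet and the settledness of Myerson and Weibull. For two-player game trees with perfect recall and $N$ nodes, finding a persistent equilibrium is $\EXP$-complete and takes worst-case time $2^{\Theta(N)}$, up to polynomial factors. The lower bound rests on no complexity assumption. Finding a fully settled equilibrium, which always exists, is $\NEXP$-complete under Turing reductions. Recognizing one is $\NEXP^{\NP}$-complete and requires Boolean circuits of exponential size. The lower bounds come from game trees of linear size whose minimal tenable blocks are exactly the minimal models of an exponentially large system of inference rules. The matching upper bounds use the sequence-form characterization of properness.
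\end{abstract}

\end{frontmatter}

\section{Introduction}

An extensive-form game often has many Nash equilibria, and refinements are meant to separate the plausible ones from the rest. \citet{KM} argued that this judgement should depend on the reduced normal form alone. That form can be exponentially larger than the game tree, so every normal-form refinement raises the same question: is the exponential size a real obstacle, or can one work directly with the tree? For the proper equilibrium of \citet{My}, the obstacle has recently been removed. Properness, however, still accepts every totally mixed equilibrium, including the unstable one of a coordination game. We prove that the obstacle is real for two established refinements that address this weakness, and we determine their complexity.

\subsection{Sequence-Form Characterization and Block Refinements}

The sequence form describes a mixed strategy by linearly many realization probabilities \citep{vS}. It has been used to compute Nash equilibria \citep{KMvS}, normal-form perfect equilibria \citep{vSET} and quasi-proper equilibria \citep{HL}. \citet{HCD} characterized normal-form proper equilibria in the sequence form and derived path-following methods from the characterization. Independently, \citet{Z} proved that finding a normal-form proper equilibrium of a two-player game tree is $\PPAD$-complete, and hence no harder than finding a Nash equilibrium. \citet{HCD} close by asking for path-following methods that select among proper equilibria.

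A classical basis for such a selection is a minimal self-enforcing set of strategies. This idea leads to the persistent retracts of \citet{KS}, the minimal curb sets of \citet{BW}, and the minimal tenable blocks of \citet{MW}. The equilibria selected by the last notion are called settled. Every finite game has a proper equilibrium that is persistent, and a proper equilibrium that is fully settled.

\subsection{Existing Computational Results}

\citet{BDS} find the minimal curb sets of a bimatrix game in polynomial time, and \citet{Pr} finds them directly from the tree in games of perfect information. With three players, verifying the curb property is already hard \citep{HMS}. Computing the particular equilibrium reached by a homotopy method is $\PSPACE$-complete \citep{GPS}, as are questions about best-response dynamics in succinct games \citep{FP}. These hardness results rule out efficient algorithms only under unproved assumptions. $\EXP$-hardness is known when a circuit specifies an exponentially large payoff matrix \citep{FKS}, but there even the value of a zero-sum game is hard. We know of no earlier unconditional superpolynomial lower bound for finding an equilibrium refinement of an explicitly given game tree.

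Our proofs borrow three ideas. \citet{CS} exploited the exponentially many type-contingent strategies of a Bayesian game to make iterated dominance run for exponentially many steps. The encoding of a computation by inference rules is standard \citep{JL}. The saturation technique in Section~\ref{sec:lower} comes from disjunctive logic programming \citep{EG,EGM}.

\subsection{Challenges and Contributions}

Three difficulties arise. The payoff matrices of a tree with $N$ nodes have rank at most $N$, so an arbitrary succinct game cannot be embedded in a small tree. Paths of pure best responses can be followed in polynomial space, so mixed strategies must carry part of the computation. Finally, a tenable block need not be closed under best responses, and a reduction must nevertheless control every minimal one. We make three contributions, summarized in Table~\ref{tab:results}.

\begin{enumerate}
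\item We associate a two-player game tree of linear size with any succinct system of inference rules, possibly disjunctive. Its minimal tenable blocks correspond exactly to the minimal models of the system (Theorem~\ref{thm:models}).
\item We derive lower bounds for persistent and settled equilibria (Theorem~\ref{thm:lower}). In particular, every deterministic algorithm that finds one needs time $2^{\Omega(N)}$, even at constant accuracy (Corollary~\ref{cor:uncond}).
\item We prove matching upper bounds (Theorem~\ref{thm:upper}). The sequence form is used to test tenability, whose definition involves doubly exponentially many variables, in exponential time.
\end{enumerate}

\begin{table}[htbp]
\centering\small
\caption{Complexity in Two-Player Game Trees with Perfect Recall}\label{tab:results}
\begin{tabular}{lll}
\toprule
Equilibrium & Finding one & Recognizing one\\
\midrule
Persistent & $\EXP$-complete, time $2^{\Theta(N)}$ & $\EXP$-hard\\
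Coarsely or finely settled & captures $\NEXP\cap\coNEXP$ & $\NEXP^{\NP}$-complete\\
Fully settled & $\NEXP$-complete (Turing) & $\NEXP^{\NP}$-complete\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:models} constructs the games and characterizes their minimal tenable blocks. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds, and Section~\ref{sec:concl} concludes. Auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is a finite two-player extensive-form game with perfect recall, rational payoffs and rational chance probabilities. All solution concepts refer to its reduced normal form. Table~\ref{tab:notation} lists the notation.

\begin{table}[htbp]
\centering\small
\caption{Notation}\label{tab:notation}
\begin{tabular}{ll}
\toprule
Symbol & Explanation\\
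\midrule
$N$, $\|\Gamma\|$ & Number of nodes and encoding length of $\Gamma$\\
$S^i$ & Reduced pure strategies of player $i$; $|S^i|\le 2^N$\\
$u(v,y)$ & Payoff to the owner of strategy $v$ when the opponent plays $y$\\
$T=T^1\times T^2$ & Block, $\emptyset\ne T^i\subseteq S^i$; also regarded as the set $T^1\cup T^2$\\
$\Delta(T)$, $\Gamma_T$ & Mixed profiles supported in $T$, and the game restricted to $T$\\
$\varpi$ & Sequence of one player's actions\\
$\gamma(\sigma)$ & Realization plan of a mixed strategy or profile $\sigma$\\
\bottomrule
\end{tabular}
\end{table}

\begin{definition}[\citealp{My}]
A totally mixed strategy $\rho$ is an \emph{$\varepsilon$-proper response} to $y$ if $u(s,y)<u(s',y)$ implies $\rho(s)\le\varepsilon\rho(s')$. A \emph{proper equilibrium} is a limit, as $\varepsilon\to0$, of profiles in which each strategy is an $\varepsilon$-proper response to the other.
\end{definition}

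\begin{definition}[\citealp{KS,BW}]
A product $R$ of nonempty closed convex sets of mixed strategies is \emph{absorbing} if every profile in some neighborhood of $R$ has a best-response profile in $R$. A minimal absorbing product is a \emph{persistent retract}, and a Nash equilibrium in one is \emph{persistent}. A block $T$ is \emph{curb} if it contains all pure best responses to all profiles in $\Delta(T)$.
\end{definition}

In a \emph{consideration-set game}, each player $i$ independently draws a nonempty set $C\subseteq S^i$, called her type, from a distribution $\mu^i$, and must choose a strategy in $C$. In an equilibrium, every type optimizes within its set against the opponent's aggregate strategy. Given a block $T$, we call the type $T^i$ \emph{conventional}.

\begin{definition}[\citealp{MW}]
A block $T$ is \emph{coarsely tenable} if there is an $\varepsilon\in(0,1)$ with the following property. Whenever $\mu^i(T^i)>1-\varepsilon$ for both players, each $T^i$ contains a best response in $\Gamma$ to the opponent's aggregate strategy in every equilibrium of the consideration-set game. The block is \emph{finely tenable} if this is required only of distributions that have full support and also satisfy
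\begin{equation}\label{eq:types}
\mu^i(C)\le\varepsilon\mu^i(D)\quad\text{whenever } T^i\ne C\subsetneq D .
\end{equation}
A Nash equilibrium supported in a minimal coarsely tenable block is \emph{coarsely settled}. A proper equilibrium supported in a minimal finely tenable block is \emph{finely settled}. An equilibrium with both properties is \emph{fully settled}.
\end{definition}

The definitions give
\[
T\text{ curb}\ \Rightarrow\ \Delta(T)\text{ absorbing}\ \Rightarrow\ T\text{ coarsely tenable}\ \Rightarrow\ T\text{ finely tenable}.
\]
Every finely tenable block supports a proper equilibrium \citep{MW}. Since a minimal coarsely tenable block contains a minimal finely tenable one, fully settled equilibria exist.

\begin{example}
In a $2\times2$ pure coordination game, all three equilibria are proper. The two strict equilibria are the only persistent retracts and the only minimal tenable blocks. The mixed equilibrium is therefore neither persistent nor settled.
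\end{example}

If $T$ is coarsely tenable, then taking $\mu^i(T^i)=1$ shows that every equilibrium of $\Gamma_T$ is an equilibrium of $\Gamma$. Fine tenability retains the following part of this property.

\begin{lemma}\label{lem:fine}
Let $T$ be finely tenable.
\begin{enumerate}
\item[(a)] Every curb block of $\Gamma_T$ supports a Nash equilibrium of $\Gamma$.
\item[(b)] Suppose that $\{d_1,d_2\}\times\{t_1,t_2\}\subseteq T$, and that $(d_1,t_1)$ and $(d_2,t_2)$ are strict equilibria of this $2\times2$ game. If all other strategies of $T$ are strictly worse at its mixed equilibrium, then that mixed equilibrium is a Nash equilibrium of $\Gamma$.
\end{enumerate}
\end{lemma}

Two pure strategies are \emph{equivalent} if they give their owner the same payoff against every opposing strategy. Fix one representative of each equivalence class. A representative is \emph{robust} if it is strictly better than all other representatives against some mixed strategy. A block $T$ of robust representatives is \emph{robustly closed} if it contains every robust representative that is a best response to a profile in $\Delta(T)$. The next lemma is essentially known \citep{KS,BHK}.

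\begin{lemma}\label{lem:retract}
If $T$ is a minimal robustly closed block, then $\Delta(T)$ is a persistent retract. If no two pure strategies are equivalent, every persistent retract has this form.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:basic}.

To \emph{find} an equilibrium of a given kind means the following. On input $\Gamma$ and a rational $\delta\in(0,1)$, output a vector of integer multiples of $\delta$ that is within $\delta$, in every coordinate, of the realization-plan profile of such an equilibrium. A language \emph{reduces} to this problem if it can be decided in polynomial time with one call to the problem, whichever valid answer is returned. To \emph{recognize} an equilibrium means to decide whether a rational mixed profile, listed by its support, is of the given kind. Hardness of recognition refers to many-one reductions.

The classes $\EXP$ and $\NEXP$ are deterministic and nondeterministic time $2^{\poly}$. A language is in $\NEXP^{\NP}$ if membership has the form $\exists X\,\forall Y\,\phi$, where $X$ and $Y$ are exponentially long bit strings and $\phi$ is decidable in exponential time.

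\section{A Rule-System Characterization of Minimal Tenable Blocks}\label{sec:models}

\subsection{Rule Systems}

\begin{definition}\label{def:system}
A \emph{rule system} has a finite alphabet $\Sigma$ and a finite set $P$ of \emph{sorts}, each assigned to \emph{side} $0$ or side $1$. It also has the following data.
\begin{enumerate}
\item Initial sorts $p_0$ and $p_1$, on sides $0$ and $1$.
\item Rules $r=1,\dots,R$, each \emph{strong} or \emph{weak}. Rule $r$ has two premise sorts $p_{r,1},p_{r,2}$ on a common side, possibly equal. It has a conclusion map on words $z=z_1\cdots z_n$, of one of the forms
\begin{equation}\label{eq:concl}
c_r(z)=(p,z)\qquad\text{or}\qquad c_r(z)=\bigl(\pi(z_1),\,z_2\cdots z_n\theta(z_1)\bigr),
\end{equation}
where $p\in P$, $\pi:\Sigma\to P$ and $\theta:\Sigma\to\Sigma$ depend on $r$.
\item Pairwise disjoint triples $(p,p^L,p^R)$ of distinct sorts on a common side, called \emph{forks}. For each fork, one of the strong rules has both premise sorts $p^L$ and conclusion $(p,z)$.
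\end{enumerate}
\end{definition}

Fix a word $w\in\Sigma^n$ with $n\ge3$. A \emph{fact} is a pair $(p,z)\in P\times\Sigma^n$, and the \emph{initial facts} are $f_b=(p_b,w)$ for $b=0,1$. An \emph{instance} $(r,z)$ has premises $(p_{r,1},z)$ and $(p_{r,2},z)$ and conclusion $c_r(z)$. A fact lies on the side of its sort, and an instance on the side of its premises. For a fork $(p,p^L,p^R)$, we call $(p,z)$ a \emph{fork fact} with \emph{branches} $(p^L,z)$ and $(p^R,z)$.

\begin{definition}
A nonempty set $F$ of facts is a \emph{coarse model} if
\begin{enumerate}
\item[(M1)] it contains $f_b$ whenever it contains a fact of side $b$;
\item[(M2)] it contains the conclusion of every instance whose premises it contains;
\item[(M3)] it contains a branch of every fork fact that it contains.
\end{enumerate}
A \emph{fine model} is defined in the same way, with (M2) imposed only for strong rules.
\end{definition}

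\subsection{The Associated Game}

For each fact $Z$, each instance $Z$, and each $Z\in\{0,1\}$, create a \emph{chain} of pure strategies $(Z,1),\dots,(Z,\ell)$, where $\ell=20R+30$. Odd positions belong to player~1 and even positions to player~2. The chain of $b\in\{0,1\}$ is the \emph{spine} of side $b$. The first two strategies of each spine are called \emph{safe}. Every strategy lies on the side of its chain.

The \emph{ordinary arcs} are $(Z,k)\to(Z,k+1)$ for $k<\ell$, together with
\[
(b,\ell)\to(f_b,1),\qquad ((r,z),\ell)\to(c_r(z),1),\qquad (f,\ell)\to(b,1),
\]
where, in the last case, $f$ is a fact of side $b$ that is not a fork fact. A fork fact $f$ with branches $f^L,f^R$ has instead two \emph{fork arcs}, from $(f,\ell)$ to $(f^L,1)$ and to $(f^R,1)$. The words predecessor and successor refer to these arcs.

Each instance $(r,z)$ has two \emph{junctions}, indexed by $i=1,2$ and called strong or weak according to the rule. Junction $i$ has the \emph{output} $s=((r,z),i)$. For $j=1,2$, it has the \emph{input}
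\[
t_j=\bigl((p_{r,j},z),\ 20r+10j+5(i-1)\bigr),
\]
whose successor we denote by $d_j$. Player $i$ owns $s,d_1,d_2$, and the opponent owns $t_1,t_2$. The input positions for distinct triples $(r,i,j)$ are distinct multiples of $5$ between $30$ and $\ell-5$. In particular, a strategy takes part in at most one junction.

Let $W=30n$. Table~\ref{tab:payoffs} specifies the payoffs.

\begin{table}[htbp]
\centering\small
\caption{Payoffs of the Associated Game}\label{tab:payoffs}
\begin{tabular}{ll}
\toprule
Strategies & Payoffs\\
\midrule
Ordinary arc $v\to t$ & $u(t,v)=W$, \ $u(v,t)=4$\\
Fork arcs $v\to t^L$, $v\to t^R$ & $u(t^L,v)=W$, \ $u(t^R,v)=W-1$,\\
 & $u(v,t^L)=u(v,t^R)=3$\\
Junction, $j=1,2$ & $u(s,t_j)=2$, \ $u(t_j,d_{3-j})=2$,\\
 & $u(d_j,t_{3-j})=2-W$ if strong, $-W$ if weak\\
Any other entry, $v$ safe & $u(v,t)=0$ if the sides agree, $-1$ otherwise\\
Any other entry, $v$ not safe & $-4nW\le u(v,t)\le-2W$,\\
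 & with $u(v,t)=-2W$ if both lie on spines\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}
Against $(t_1,t_2)$, the strategies $d_1$, $d_2$ and $s$ of a strong junction earn $(W,2-W)$, $(2-W,W)$ and $(2,2)$. The output is the best response to the equal mixture of the inputs, but to neither input alone. A junction thus detects that both premises are present.
\end{example}

\begin{lemma}\label{lem:tree}
For a fixed rule system, one can compute from $w$, in polynomial time, a two-player game tree with perfect recall whose reduced normal form satisfies Table~\ref{tab:payoffs}. The tree has depth five, $O(n)$ nodes and integer payoffs of magnitude $O(n^2)$. No two of its pure strategies are equivalent.
\end{lemma}

\begin{proof}
The \emph{label} of a strategy is what remains after its word is deleted: a sort, a rule or a spine, together with a position. The number of labels does not depend on $n$.

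Each player first chooses a label without observing the other. Chance then draws uniformly one of the $3n$ pairs $(j,j')\in\{1,\dots,n\}^2$ with $j-j'\equiv-1,0,1\pmod n$. Player~1 learns only $j$, and player~2 learns only $j'$. Each player whose label is not on a spine then names a letter, unobserved by the other. A reduced pure strategy is therefore a spine label, or another label together with a word in $\Sigma^n$.

The payoff of a safe strategy depends only on the two labels and is assigned directly. Consider any other label and an opposing label. By the choice of positions, at most one arc or junction entry of Table~\ref{tab:payoffs} can apply to this ordered pair. If none can, assign $-2W$.

Otherwise the entry applies exactly when the two words pass a list of at most $n$ tests. The list is empty for an arc into a spine. It consists of the tests $z_j=w_j$ for an arc out of a spine, and of the tests $z_j=z'_j$ when the words must agree. For an arc from $((r,z),\ell)$ to $((p,z'),1)$ with $c_r$ of the second form in \eqref{eq:concl}, the tests are $z'_j=z_{j+1}$ for $j<n$ and $(p,z'_n)=(\pi(z_1),\theta(z_1))$. Each test can be evaluated at its own chance outcome.

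At every leaf, pay the table entry, less $9nW$ if a test is evaluated there and fails. A failed test costs $3W$ in expectation. Since the entries lie in $[-W,W]$, the expected payoff lies in $[-4nW,-2W]$ whenever some test fails.

Finally, a strategy with a predecessor is the only one that earns its payoff, $W$ or $W-1$, against that predecessor. Each remaining strategy has the form $(Z,1)$ and is the only one that earns $4$ against $(Z,2)$. Hence no two strategies are equivalent.
\end{proof}

We use two properties of Table~\ref{tab:payoffs} repeatedly. A safe strategy always earns at least $-1$. For every other strategy, each payoff is either positive or at most $2-W$.

\begin{lemma}\label{lem:dom}
Let $B$ be a block that contains a safe strategy of each player and a successor of each of its members. Let $v$ be a strategy that is not safe, and let $y$ be an opposing mixed strategy supported in $B$. Suppose that $u(v,t)\le4$ for all $t$ in the support of $y$, and that $u(v,t)>0$ for at most one such $t$. Then some strategy in $B$ earns strictly more than $v$ against $y$.
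\end{lemma}

\begin{proof}
Let $o\in B$ be a safe strategy of the owner of $v$. If $v$ has no positive payoff on the support of $y$, then $o$ is better. Otherwise let $t$ be the strategy with $u(v,t)>0$, and let $t^+\in B$ be a successor of $t$. Play $t^+$ with probability $\lambda=6/(W-1)$ and $o$ otherwise. Against $t$, this mixture earns at least $6-1>4$. Against any other strategy it earns at least $-4nW\lambda-1\ge-25n-1>2-W$. It therefore beats $v$ on the whole support of $y$.
\end{proof}

\subsection{Minimal Tenable Blocks and Minimal Models}

For a coarse model $F$, let $B^{\rm c}(F)$ consist of the chains of the facts in $F$, the spines $b$ with $f_b\in F$, and the chains of the instances whose premises lie in $F$. For a fine model, define $B^{\rm f}(F)$ in the same way, using only instances of strong rules.

\begin{theorem}\label{thm:models}
The minimal coarsely tenable blocks of the associated game are exactly the blocks $B^{\rm c}(F)$ with $F$ a minimal coarse model. Its minimal finely tenable blocks are exactly the blocks $B^{\rm f}(F)$ with $F$ a minimal fine model. If there are no weak rules and a model $F$ contains no fork fact, then its block is curb.
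\end{theorem}

\begin{proof}
The maps $B^{\rm c}$ and $B^{\rm f}$ preserve and reflect inclusion. It suffices to show, in each of the two senses, that every tenable block contains the block of a model and that the block of every model is tenable.

\medskip
$(\Rightarrow)$ Let $T$ be finely tenable. This includes the case that $T$ is coarsely tenable.

\emph{Step 1: $T$ contains both ends of some arc.} By Lemma~\ref{lem:fine}(a), $T$ supports a Nash equilibrium of $\Gamma$. Suppose that no arc joins the two supports. A used strategy that is not safe has a positive payoff against some used strategy, and this payoff must then be a junction entry. A strategy $d_j$ has no positive junction entry, so none is used. Hence no input is used, and hence no output is used. Only safe strategies remain. As there is no arc between the supports, the players use pure safe strategies on different sides. This is not an equilibrium.

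\emph{Step 2: if $v\in T$ has a successor in $T$, then $T$ contains an infinite walk along arcs that starts at $v$.} Let $t$ be the successor of $v$ in $T$ that earns most against $v$. It suffices to show that $t$ has a successor in $T$.

Suppose not, and let $C$ be the set of best responses to $t$ in $T$. If $T$ contains a predecessor of $t$ along an ordinary arc, then $C$ is the set of all such predecessors in $T$, since they earn $4$. Otherwise $v\to t$ is a fork arc and $C=\{v\}$, since $v$ earns $3$. In both cases $t$ is the unique best response in $T$ to each member of $C$. So $C$ and $\{t\}$ form a curb block of $\Gamma_T$. This block supports no equilibrium of $\Gamma$, because a successor of $t$ earns at least $W-1$ against $t$. This contradicts Lemma~\ref{lem:fine}(a).

\emph{Step 3: if $T$ contains $t_1,t_2,d_1,d_2$ of a strong junction, it contains the output $s$. If $T$ is coarsely tenable, the same holds for weak junctions.} Suppose that $s\notin T$, and let the players mix equally over $\{d_1,d_2\}$ and $\{t_1,t_2\}$. Each $t_j$ earns $3$. Each $d_j$ earns $1$ at a strong junction and $0$ at a weak one. Safe strategies earn at most $0$. Any other strategy of $T$ earns at most $-2W$ against one of the two opposing strategies and at most $W$ against the other, so its payoff is negative.

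The profile is thus an equilibrium of $\Gamma_T$. It is not an equilibrium of $\Gamma$, because $s$ earns $2$. This contradicts coarse tenability. At a strong junction it also contradicts Lemma~\ref{lem:fine}(b).

\emph{Step 4: the model.} Let $F$ be the set of facts whose entire chain lies in $T$. Every infinite walk traverses the chain of an initial fact, so $F\neq\emptyset$ by Steps 1 and 2.

Let $f\in F$ lie on side $b$, and apply Step 2 to $(f,1)$. If $f$ is a fork fact, the walk traverses the chain of a branch. In every case it goes on to traverse spine $b$ and the chain of $f_b$. This gives (M1) and (M3), and puts the required spines in $T$.

Now let both premises of an instance lie in $F$, the rule being strong in the fine case. Step 3, applied to its two junctions, puts the first two strategies of its chain in $T$. By Step 2, $T$ contains the rest of that chain and the chain of the conclusion. This gives (M2). So $F$ is a model whose block lies in $T$.

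\medskip
$(\Leftarrow)$ Let $B$ be the block of a model $F$. It satisfies the hypothesis of Lemma~\ref{lem:dom}. We examine the payoffs of a strategy $v\notin B$ against $B$. Note that the whole chain of $v$ lies outside $B$.

If $v$ lies on a spine, then $B$ lies entirely on the other side. So $v$ earns at most $-1$, while a safe strategy in $B$ earns at least $0$.

Suppose that $v$ lies on another chain. It can have positive payoffs against $B$ only in the following ways.
\begin{itemize}
\item It is last in its chain, and a successor lies in $B$. There is then only one such successor: if a fork fact is not in $F$, neither is its left branch, by item 3 of Definition~\ref{def:system}.
\item It is an input $t_j$, and $d_{3-j}\in B$.
\item It is an output, and an input lies in $B$. Both inputs can lie in $B$ only for a weak rule in the fine case.
\item It is first in the chain of a fact, and a predecessor lies in $B$. A member of $B$ has its ordinary successor in $B$, so the arc is a fork arc.
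\end{itemize}
These cases are mutually exclusive. By Lemma~\ref{lem:dom}, $v$ is not a best response to any mixed strategy supported in $B$, with two possible exceptions:
\begin{enumerate}
\item[(I)] $v$ is the first strategy of a missing branch of a fork fact $f\in F$;
\item[(II)] we are in the fine case, and $v$ is the output of a weak junction with both inputs in $B$.
\end{enumerate}
This proves the last assertion of the theorem.

Suppose now that $B$ is not tenable. Take violating equilibria of consideration-set games with $\varepsilon\to0$. Along a subsequence, the strategies of the conventional types converge to an equilibrium $(x,y)$ of $\Gamma_B$, and a fixed $v\notin B$ is a best response in $\Gamma$ to $y$. Here $x$ is the strategy of the owner of $v$. Then $u(v,y)\ge-1$, and $v$ falls under (I) or (II).

In case (I), the only positive payoff of $v$ against $B$ is against $t=(f,\ell)$. Hence $Wy(t)-2W(1-y(t))\ge-1$, and $y(t)>1/2$. Let $h$ be the successor of $t$ in $B$. Apart from $h$, $(f,\ell-1)$ and the safe strategies, every strategy in $B$ earns at most $-2W$ against $t$. It therefore earns less than $-1$ against $y$ and is not used by $x$.

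We apply Lemma~\ref{lem:dom} three times. On the support of $x$, the strategy $(f,\ell-2)$ can have a positive payoff only against its successor, so $y$ does not use it. On the support of $y$, the strategy $(f,\ell-1)$ then has a positive payoff only against its successor, so $x$ does not use it. On the support of $x$, the strategy $t$ can then have a positive payoff only against $h$, so $y$ does not use it. This contradicts $y(t)>1/2$.

In case (II), consider the safe strategy of the owner of $v$ on the side of the junction. It lies in $B$. It ties with the equal mixture of $d_1$ and $d_2$ against $t_1$ and against $t_2$, and beats that mixture against every other strategy. In the fine case the aggregate strategies are totally mixed, so the conventional type never uses both $d_1$ and $d_2$. In the limit,
\begin{equation}\label{eq:notboth}
x(d_1)\,x(d_2)=0 .
\end{equation}
Put $\beta=1-y(t_1)-y(t_2)$. From $-1\le u(v,y)\le2-2W\beta$ we obtain $\beta\le3/(2W)$. For $j=1,2$,
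\[
W\bigl(y(t_j)-y(t_{3-j})\bigr)-4nW\beta\ \le\ u(d_j,y)\ \le\ u(v,y)\ \le\ 2 .
\]
Hence $|y(t_1)-y(t_2)|\le(6n+2)/W<1/4$, and both $y(t_j)$ exceed $1/3$. Apart from $d_1$, $d_2$ and the safe strategies, every strategy in $B$ now earns at most $4-2W/3+W\beta<-1$ against $y$, and is not used by $x$. By \eqref{eq:notboth}, $t_1$ has at most one positive payoff on the support of $x$, and this payoff is at most $4$. Lemma~\ref{lem:dom} gives $y(t_1)=0$, a contradiction.
\end{proof}

The associated game always has two proper equilibria that can be written down at once.

\begin{lemma}\label{lem:explicit}
For $b=0,1$, let $\sigma_b$ be the profile whose probabilities are proportional to
\[
\begin{array}{ll}
(W^2+4W+16,\ \ 3W^2-12W,\ \ 9W^2)&\text{on }(b,1),(b,3),(b,5),\\[2pt]
(2W^2+16,\ \ 4W^2+4W+16,\ \ W^2+4W+16)&\text{on }(b,2),(b,4),(b,6).
\end{array}
\]
Then $\sigma_b$ is a regular, and hence proper, equilibrium.
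\end{lemma}

\begin{proof}
With rows indexed by a player's own strategies, the two payoff matrices on the supports are
\[
\begin{pmatrix}4&0&0\\ W&4&-2W\\ -2W&W&4\end{pmatrix},\qquad
\begin{pmatrix}W&4&0\\ -2W&W&4\\ -2W&-2W&W\end{pmatrix}.
\]
Against the opponent's unnormalized weights, every row of the first gives $8W^2+64$, and every row of the second gives $W^3+16W^2-32W$. Both values are positive. In each matrix the two row differences are linearly independent, so the equalizing strategy is unique.

The only other strategies with a positive payoff against the supports are $(b,7)$ and the predecessors of $(b,1)$. Each has that payoff against a single strategy, which has probability below $1/2$. Thus every unused strategy has a negative expected payoff. The equilibrium is therefore quasi-strict and isolated. Such an equilibrium of a bimatrix game is regular, and regular equilibria are proper \citep[Chapters 2 and 3]{vD}.
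\end{proof}

\section{Lower Bounds for Persistent and Settled Equilibria}\label{sec:lower}

For a set $A$ of facts, let $\cl(A)$ be its smallest superset that satisfies (M1) and (M2). The following lemma, proved in Appendix~\ref{app:tableau}, encodes a computation in a rule system.

\begin{lemma}\label{lem:tableau}
Let $M$ be a deterministic machine that reads $\xi\in\{0,1\}^m$ and a table of $2^{O(m)}$ bits, possibly empty, and halts within $2^{O(m)}$ steps. One can place on side $b$ a fixed finite collection of sorts and strong rules, with one fork, and compute from $\xi$ in polynomial time a word $w$ of length $O(m)$, such that the following hold.
\begin{enumerate}
\item[(a)] Each table position has a fork fact. Its two branches, called literals, stand for the two values of that bit.
\item[(b)] For every set $\Lambda$ of literals, $\cl(\{f_b\}\cup\Lambda)$ contains exactly these fork facts, and no branch outside $\Lambda$.
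\item[(c)] There are facts $\ACC_b$ and $\REJ_b$ with word $w$, whose sorts are premises of no rule and occur in these closures with no other word. If $\Lambda$ is a table, then $\cl(\{f_b\}\cup\Lambda)$ contains $\ACC_b$ exactly when $M$ accepts, and $\REJ_b$ exactly when $M$ rejects.
\end{enumerate}
One may also add strong rules by which $\REJ_b$ yields all literals of the table, or all literals of its second half, and otherwise only facts of new auxiliary sorts.
\end{lemma}

For facts $g$ and $g'$ with word $w$, we write $g\vdash g'$ for the rule of the first form in \eqref{eq:concl} that leads from the sort of $g$ to the sort of $g'$.

\begin{theorem}\label{thm:lower}
In two-player game trees with perfect recall:
\begin{enumerate}
\item[(i)] finding or recognizing a persistent equilibrium is $\EXP$-hard, and the same holds for equilibria supported in a minimal curb set;
\item[(ii)] finding a fully settled equilibrium is $\NEXP$-hard;
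\item[(iii)] every language in $\NEXP\cap\coNEXP$ reduces to finding a coarsely settled equilibrium, and to finding a finely settled one;
\item[(iv)] recognizing a coarsely, finely or fully settled equilibrium is $\NEXP^{\NP}$-hard, even when the given equilibrium is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
After polynomial padding of the input $\xi$, all time bounds are $2^{O(m)}$ with $m=|\xi|$. By Lemmas~\ref{lem:tree} and~\ref{lem:tableau}, the trees below have $O(m)$ nodes. Let $a=1$ if $\xi$ is in the language and $a=0$ otherwise.

For the search problems, we show that all equilibria of the required kind are supported on side $a$. This suffices. If player~1 has $q$ labels and $\delta=1/(3q)$, then in any valid answer the label with the largest reported probability lies on side $a$. This $\delta$ does not depend on $\xi$.

(i) Let $M$ decide the language without a table. Apply Lemma~\ref{lem:tableau} on both sides, and add the strong rules $\ACC_0\vdash f_1$ and $\REJ_1\vdash f_0$. Then $F=\cl(\{f_a\})$ is a model on side $a$ with no fork fact, and $\cl(\{f_{1-a}\})$ contains $f_a$. So every model contains $F$.

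By Theorem~\ref{thm:models}, the block $B$ of $F$ is curb and is contained in every finely tenable block. It is therefore the unique minimal curb set, and the unique minimal tenable block in both senses. By Lemmas~\ref{lem:retract} and~\ref{lem:tree}, every persistent retract has the form $\Delta(T)$. Such a $T$ is tenable and so contains $B$. Hence $\Delta(B)$ is the unique persistent retract. All the equilibria in question lie on side $a$, and $\sigma_1$ is among them exactly when $a=1$.

(ii) Let $M$ accept some table exactly when $a=1$. Apply Lemma~\ref{lem:tableau} on side $1$, and let $\REJ_1$ yield all literals. Side $0$ has only the sort $p_0$. Add the strong rule $\REJ_1\vdash f_0$ and the \emph{weak} rule $f_0\vdash\REJ_1$.

Suppose that $a=0$. The set $\{f_0\}$ is a fine model. A fine model with a fact of side $1$ contains $f_1$, hence all fork facts of the table, and hence some table. As $M$ rejects that table, the model contains $\REJ_1$ and $f_0$. So $\{f_0\}$ is the only minimal fine model, and every finely settled equilibrium lies on side $0$.

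Suppose that $a=1$, and let $Y$ be an accepted table. Then $F=\cl(\{f_1\}\cup Y)$ is a coarse model on side $1$. A coarse model with a fact of side $0$ contains $f_0$, $\REJ_1$, $f_1$ and all literals, so it strictly contains $F$. Hence every coarsely settled equilibrium lies on side $1$.

In both cases, every fully settled equilibrium lies on side $a$.

(iii) For $b=0,1$, let $M_b$ accept some table exactly when $a=b$. Apply Lemma~\ref{lem:tableau} to $M_b$ on side $b$, with a common word $w$. Let $\REJ_b$ yield all literals of side $b$, and add the strong rules $\REJ_b\vdash\REJ_{1-b}$. Coarse and fine models now coincide.

If $M_a$ accepts $Y$, then $F=\cl(\{f_a\}\cup Y)$ is a model on side $a$. A model with a fact of side $1-a$ contains a table rejected by $M_{1-a}$. It therefore contains $\REJ_{1-a}$, $\REJ_a$ and all of $F$, and is not minimal.

(iv) Write a table as two halves $X,Y$. Choose $M$ so that $a=1$ exactly when there is an $X$ such that $M$ rejects $(X,Y)$ for all $Y$. Use the system of part (ii) with two changes: $\REJ_1$ yields only the literals of the second half, and $f_0\vdash\REJ_1$ is strong. Put
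\[
F(X,Y)=\cl(\{f_1\}\cup X\cup Y),\qquad F(X)=\cl(\{\REJ_1\}\cup X).
\]
These sets are models, and their first-half literals are exactly $X$. Every model contains $f_1$, and hence contains some $F(X,Y)$.

We have $F(X,Y)\subseteq F(X)$ and $f_0\in F(X)$. Equality holds if $M$ rejects $(X,Y)$, whereas $f_0\notin F(X,Y)$ if $M$ accepts. So the minimal models containing $f_0$ are exactly the sets $F(X)$ for which all $Y$ are rejected. The proper equilibrium $\sigma_0$ is supported in the block of a model exactly when the model contains $f_0$. By Theorem~\ref{thm:models}, it is settled, in any of the three senses, exactly when $a=1$.
\end{proof}

In part (i), two regular equilibria with three pure strategies per player are known in advance, and exactly one of them is persistent. The whole difficulty lies in selecting between them.

\begin{corollary}\label{cor:uncond}
There is a constant $c>0$ for which the following statements hold, with no complexity assumption.
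\begin{enumerate}
\item[(a)] No deterministic algorithm finds a persistent equilibrium, an equilibrium in a minimal curb set, or a settled equilibrium of any of the three kinds in time $2^{cN}\poly(\|\Gamma\|)$, even for a suitable fixed $\delta$.
\item[(b)] Recognizing settled equilibria of any of the three kinds is not in $\NP$. For infinitely many $N$, it requires Boolean circuits of size $2^{cN}$ on inputs of length polynomial in $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Some language is decidable in time $2^{O(m)}$ but not in time $O(2^{2m})$ \citep{HS}. Apply the reduction of part (i), which needs no padding here and covers all the listed notions. It gives $N\le Cm$ for a constant $C$. An algorithm with $c\le1/C$ would decide the language in time $2^m\poly(m)$.

(b) The first claim follows from part (iv) and $\NP\ne\NEXP$ \citep{Co}. \citet{CHR} proved that some language of the form $\exists X\,\forall Y\,\phi$, with lengths and time $2^{O(m)}$, needs circuits of size $2^m/m$ for infinitely many $m$. The reduction of part (iv) maps it in polynomial time to trees with $O(m)$ nodes.
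\end{proof}

By part (b), no system of linear, complementarity and integrality constraints that is constructible in polynomial time can characterize settled equilibria, since feasibility of such systems is in $\NP$.

Theorem~\ref{thm:lower} also limits path following. A method that traces a system of polynomial size, and stores its current point with polynomially many bits, uses polynomial space however long the path is. Such a method cannot always select a persistent equilibrium unless $\PSPACE=\EXP$. It cannot always select a fully settled one unless $\PSPACE=\NEXP$.

\begin{corollary}
In explicitly given bimatrix games, finding a fully settled equilibrium is $\NP$-hard, and recognizing one is $\Sigma_2^p$-hard.
\end{corollary}

\begin{proof}
Take $|\Sigma|=1$ and $n=3$. Facts are then just sorts, and the normal form has size polynomial in the rule system. Given a Boolean circuit, use a fork for each input, with its fork fact derived from $f_1$. Use a sort for each value of each gate, and a strong rule for each row of each gate's truth table. The two values of the output gate serve as $\ACC_1$ and $\REJ_1$. This system has properties (a)--(c) of Lemma~\ref{lem:tableau}, and $\REJ_1$ can be made to yield any literal by one further rule. The proofs of parts (ii) and (iv) apply unchanged.
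\end{proof}

\section{Sequence-Form Methods Attaining the Lower Bounds}\label{sec:upper}

Fix an opposing strategy $y$. Following \citet{HCD}, let $g_m(\varpi)$ be the largest payoff against $y$ of a pure strategy that plays the sequence $\varpi$. Call a strictly positive realization plan $\gamma$ an \emph{$\varepsilon$-sequence-proper response} to $y$ if
\[
g_m(\varpi)<g_m(\varpi')\quad\Longrightarrow\quad\gamma(\varpi)\le\varepsilon\gamma(\varpi').
\]
Theorem~1 of \citet{HCD} states that a mixed profile $\sigma$ is proper if and only if $\gamma(\sigma)$ is a limit, as $\varepsilon\to0$, of profiles in which each realization plan is an $\varepsilon$-sequence-proper response to the other. Appendix~\ref{app:tests} gives a similar description of tenability with $O(N)$ variables and deduces the next lemma.

\begin{lemma}\label{lem:tests}
Let $T$ be an explicitly listed block, $g$ a rational vector and $\delta\ge0$ a rational number. Each of the following can be decided in time exponential in a polynomial of the encoding length of $(\Gamma,g,\delta)$:
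\begin{enumerate}
\item[(a)] whether $T$ is coarsely tenable, and whether it is finely tenable;
\item[(b)] whether $T$ supports a Nash equilibrium, and whether it supports a proper equilibrium, whose realization-plan profile is within $\delta$ of $g$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:upper}
In two-player game trees with perfect recall:
\begin{enumerate}
\item[(i)] an exact persistent equilibrium can be computed in time $2^{O(N)}\poly(\|\Gamma\|)$, and one that is also proper can be found in exponential time;
\item[(ii)] a fully settled equilibrium can be found in polynomial time with an $\NEXP$ oracle;
\item[(iii)] every language that reduces to finding a coarsely settled equilibrium, or to finding a finely settled one, is in $\NEXP\cap\coNEXP$;
\item[(iv)] recognizing a coarsely, finely or fully settled equilibrium is in $\NEXP^{\NP}$.
\end{enumerate}
\end{theorem}

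\begin{proof}
(i) Construct the normal form and identify the robust representatives by linear programming. Starting from each of them, repeatedly add the robust best responses to mixtures of the strategies collected so far. As in \citet{BDS}, each test is a linear program. The smallest resulting block $T$ is a minimal robustly closed block, so $\Delta(T)$ is a persistent retract.

For a set $D$ of sequences of player $i$, let $S^i(D)$ be the set of pure strategies that play only sequences in $D$. Suppose that $D$ is the support of $\gamma(\sigma^i)$. The behavior strategy equivalent to $\sigma^i$ gives positive probability to exactly the strategies in $S^i(D)$. So $\sigma^i$ is a best response if and only if all of them are.

Enumerate the $2^{O(N)}$ pairs $(D^1,D^2)$. For each pair, solve the linear program requiring that $\sigma^i$ be supported in $T^i\cap S^i(D^i)$ and that all of $S^i(D^i)$ be best responses, for both players. Every solution is an equilibrium supported in $T$. Some program is feasible because $T$ supports an equilibrium.

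The block $T$ also supports a proper equilibrium. To find one, apply Lemma~\ref{lem:tests}(b) to each of the exponentially many candidate outputs.

(ii) Block sizes have $O(N)$ bits, and an $\NEXP$ machine can guess a block and test it by Lemma~\ref{lem:tests}. Use binary search to find the least size $k_1$ of a coarsely tenable block. Then find the least size $k_2$ of a finely tenable block that is contained in a coarsely tenable block of size $k_1$.

In any nested pair with these sizes, both blocks are minimal in their respective senses. The inner block supports a proper equilibrium, and every such equilibrium is fully settled. Determine an answer bit by bit, asking whether the current prefix extends to a valid approximation of a proper equilibrium in the inner block of some such pair.

(iii) Consider the instance that the reduction produces from $\xi$. For a block $T$, let $A(T)$ be the set of candidate outputs within $\delta$ of an equilibrium supported in $T$. In the fine case, use only proper equilibria. This set can be listed in exponential time.

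We claim that the correct verdict on $\xi$ is $a$ if and only if there is a tenable $T$ such that the reduction returns $a$ on every member of $A(T)$. A minimal tenable block has this property for the correct verdict. Conversely, every tenable block contains a minimal one, so $A(T)$ contains a valid answer. The condition can be verified in $\NEXP$ for both values of $a$.

(iv) Check that the profile is a Nash equilibrium and, where required, that it is proper. By Theorem~1 of \citet{HCD}, properness depends only on the realization plans, so Lemma~\ref{lem:tests}(b) with $\delta=0$ decides it. Then guess a tenable block that contains the support, and verify universally that no smaller block inside it is tenable. For full settledness, do this in both senses.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the complexity of finding persistent and settled equilibria, and of recognizing settled ones, in two-player extensive-form games. Normal-form proper equilibria are no harder to find than Nash equilibria. Selecting a persistent or settled one, by contrast, provably takes exponential time. For persistence, constructing the normal form is optimal in the worst case, up to the constant in the exponent. Our games use a chance move and are not zero-sum. It remains open whether the same bounds hold without chance moves.

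\begin{appendices}

\section{Proofs of Lemmas~\ref{lem:fine} and~\ref{lem:retract}}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Distributions of the kind required for fine tenability exist for every $\varepsilon$. For small $\eta$, give each $C\ne T^i$ the mass $\eta^{1+|S^i\setminus C|}$, and give the rest to $T^i$. Fix such distributions with $\varepsilon\to0$. For small $\varepsilon$, tenability makes the conventional types play best responses of $\Gamma$ in every equilibrium. Any limit of their strategies is therefore a Nash equilibrium of $\Gamma$.

(a) Let $C$ be curb in $\Gamma_T$. Restrict the conventional types to $C$, and take an equilibrium of the resulting finite game. By compactness, strategies in $T\setminus C$ fall short of the best strategy in $C$ by a fixed positive margin on $\Delta(C)$. For small $\varepsilon$ the restriction is therefore not binding. A limit of these equilibria is supported in $C$.

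(b) Fix arbitrary strategies for all other types. Let the conventional types mix over $\{d_1,d_2\}$ and $\{t_1,t_2\}$ so that each aggregate strategy makes the opponent indifferent between her two strategies. Each of these conditions is one affine equation with nonzero slope. Its solution is continuous in the other types' strategies, and tends uniformly to the given mixed equilibrium as $\varepsilon\to0$.

Kakutani's theorem, applied to the best responses of the other types, gives a profile at which they all optimize. For small $\varepsilon$ the conventional types optimize too, because the remaining strategies of $T$ stay strictly worse. The given mixed equilibrium is the limit of these equilibria.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retract}]
Two representatives tie only on a nowhere dense set. So the best representative is unique on a dense set, and by continuity every mixed strategy has a robust best response. Let $T$ be robustly closed. By compactness, every pure best response to a profile close enough to $\Delta(T)$ is a best response to some profile in $\Delta(T)$. Hence $\Delta(T)$ is absorbing.

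Now let $R$ be absorbing and consist of mixtures of representatives. Let a robust $s$ be a best response to some $y$ in a factor of $R$, and let $s$ be the unique best representative against $y'$. Then $s$ is the unique best representative against $(1-\lambda)y+\lambda y'$ for all $\lambda\in(0,1]$. As $R$ is absorbing, $s$ belongs to $R$. The robust representatives in $R$ thus form a robustly closed block $T'$ with $\Delta(T')\subseteq R$.

Applied to an absorbing $R\subseteq\Delta(T)$, this proves the first claim. Applied to a persistent retract of a game without equivalent strategies, it proves the second.
\end{proof}

\section{Proof of Lemma~\ref{lem:tableau}}\label{app:tableau}

We use words that end with a marker $\#$ occurring nowhere else. A rule with equal premise sorts and a conclusion of the second form in \eqref{eq:concl} removes the first letter, appends a letter and changes the sort. Use sorts as states, and several rules for nondeterministic choice. A sweep of $n$ such steps, ending when $\#$ is read, can then perform any nondeterministic letter-by-letter finite-state transduction. A failed run enters a sort that is a premise of no rule.

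One move of a Turing machine whose state is written in the scanned cell is such a transduction; a move to the left is guessed one letter early and then checked. Repeating sweeps gives the following device. Given sorts $p,p'$ and a nondeterministic machine confined to the cells before the marker, there are new auxiliary sorts and strong rules by which $(p,z)$ yields, apart from auxiliary facts, exactly the facts $(p',z')$ with $z'$ an output of the machine on $z$.

Assume that $M$ has one tape, works between two fixed end cells, and runs for exactly $2^{Cm}$ steps, idling after it halts. Its state is recorded in the scanned cell, so the content of a cell is determined by three cells at the previous time. Take $n=O(m)$ large enough to hold $\xi$, two counters, three cell contents and work space. Any larger $n=O(m)$ will also do. Let $w$ be $\xi$ followed by blanks and the marker.

A \emph{cell fact} has a dedicated sort and a word $\langle\xi,h,j,\alpha\rangle$. It asserts that cell $j$ has content $\alpha$ at time $h$. Using the device, introduce the following derivations.
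\begin{enumerate}
\item From $f_b$, derive the fork fact with word $\langle\xi,j\rangle$ for each table position $j$. Also derive the cell facts for the end cells at all times, and for all cells outside the table at time $0$.
\item From a literal, derive the corresponding cell fact at time $0$.
\item For $k=1,2,3$, an interior cell $j$ and $h<2^{Cm}$, derive from the cell fact $\langle\xi,h,j+k-2,\alpha\rangle$ all facts $(q_k,\langle\xi,h,j,\alpha_1,\alpha_2,\alpha_3\rangle)$ with $\alpha_k=\alpha$. Here $q_1,q_2,q_3$ are new sorts.
\item By two rules of the first form in \eqref{eq:concl}, derive $(q,z)$ from $(q_1,z)$, $(q_2,z)$ and $(q_3,z)$, where $q$ is another new sort. From this fact, derive the cell fact for cell $j$ at time $h+1$ that $\alpha_1,\alpha_2,\alpha_3$ determine.
\item From a cell fact with an accepting or rejecting state, derive $\ACC_b$ or $\REJ_b$, respectively.
\end{enumerate}

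Include also the rule required by item 3 of Definition~\ref{def:system}. It yields nothing new from a literal. No rule derives a branch, so (a) and (b) hold. If $\Lambda$ is a table, induction on $h$ shows that the derivable cell facts are exactly the true ones. This gives (c). The last assertion of the lemma follows from two further uses of the device, one for each branch sort. \qed

\section{Proof of Lemma~\ref{lem:tests}}\label{app:tests}

Let $K=\max_i|S^i|$. An \emph{$\varepsilon$-failure} of $T$ is a profile
\[
\sigma^i=(1-\varepsilon_i)\tau^i+\varepsilon_i\rho^i,\qquad 0<\varepsilon_i\le\varepsilon,\quad i=1,2,
\]
in which each $\tau^i$ is a best response within $T^i$ to $\sigma^{-i}$, each $\rho^i$ is a mixed strategy, and some $T^i$ contains no best response of $\Gamma$ to $\sigma^{-i}$. The failure is \emph{proper} if each $\rho^i$ is an $\varepsilon$-proper response to $\sigma^{-i}$.

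When treating one player we drop the index $i$. We write $L_1,L_2,\dots$ for the classes of her pure strategies with equal payoff against $\sigma^{-i}$, and $\lambda_1>\lambda_2>\cdots$ for these payoffs.

\paragraph{Step 1: tenability and failures}
We claim that $T$ is not coarsely tenable exactly when it has an $\varepsilon$-failure for every $\varepsilon>0$, and not finely tenable exactly when it has a proper $\varepsilon$-failure for every $\varepsilon>0$.

In the coarse case, a violating equilibrium gives a failure: let $\rho$ collect the play of the other types and of a small part of the conventional type. Conversely, singleton types can produce any $\rho$.

In the fine case, take a violating equilibrium for a small $\varepsilon$. Define weights $\mu'(C)=\mu(C)$ for $C\ne T$, and
\[
\mu'(T)=\sqrt\varepsilon\,\min\bigl(\{1\}\cup\{\mu(D):D\supsetneq T\}\bigr).
\]
By \eqref{eq:types}, $\mu'(C)\le\sqrt\varepsilon\,\mu'(D)$ for all $C\subsetneq D$. Let $\rho$ be the normalized aggregate play under the weights $\mu'$. It is totally mixed, because all singleton types have positive weight.

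If $s$ is worse than $s'$, then every type $C$ that uses $s$ omits $s'$, and the type $C\cup\{s'\}$ plays $s'$ with certainty. Summing over these $C$ gives $\rho(s)\le\sqrt\varepsilon\,\rho(s')$. The total weight of $\mu'$ is at most $\varepsilon+\sqrt\varepsilon$, and the remaining mass is conventional. So we have a proper $(\varepsilon+\sqrt\varepsilon)$-failure.

Conversely, take a proper $\varepsilon$-failure with $\varepsilon$ small. Put $\eta=\varepsilon^{1/(K+1)}$, $D_k=\bigcup_{l\ge k}L_l$ and $m_k=\min_{s\in L_k}\rho(s)$. The \emph{level} of a type $C$ is the least $k$ with $C\cap L_k\ne\emptyset$. Give each type $C\ne D_k$ of level $k$ the weight $\mu'(C)=\eta^{|D_k\setminus C|}m_k$, and let it play any strategy in $C\cap L_k$. These types have total weight at most $2^K\eta m_k\le m_k/2$. Let the type $D_k$ supply the rest of $\rho$ on $L_k$, so that $\mu'(D_k)\ge m_k/2$.

Let $C\subsetneq D$. If the two types have the same level, then $\mu'(C)\le2\eta\mu'(D)$. If $D$ has a smaller level $k$, then $\mu'(C)\le K\varepsilon m_k$ and $\mu'(D)\ge\eta^Km_k$, so $\mu'(C)\le K\eta\mu'(D)$. Now take the distribution $\varepsilon_i\mu'$, and add mass $1-\varepsilon_i$ of the conventional type playing $\tau$. All types optimize, and the aggregate strategy is $\sigma$. The distribution satisfies the conditions for fine tenability with $(K+1)\eta$ in place of $\varepsilon$. This proves the claim.

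\paragraph{Step 2: proper responses in the sequence form}
We need a version for single responses of the equivalence found by \citet{HCD} and \citet{Z}, and we include a proof. If $\rho$ is an $\varepsilon$-proper response, then $\gamma(\rho)$ is $K\varepsilon$-sequence-proper. Indeed, when $g_m(\varpi)<g_m(\varpi')$, every strategy that plays $\varpi$ is worse than one fixed strategy that plays $\varpi'$.

Conversely, let $\gamma$ be $\varepsilon$-sequence-proper with $\varepsilon$ small, and put $\eta=\varepsilon^{1/(K+1)}$. We construct a $2\eta$-proper response with realization plan $\gamma$. Let
\[
a_k=\min\{\gamma(\varpi):g_m(\varpi)\ge\lambda_k\},\qquad \rho_0(s)=\eta^ka_k\quad(s\in L_k).
\]
The numbers $a_k$ are nonincreasing. Every sequence played by $s\in L_k$ has $\gamma(\varpi)\ge a_k$, so $\gamma(\rho_0)\le K\eta\gamma\le\gamma/2$. Thus $\gamma'=\gamma-\gamma(\rho_0)$ is a multiple of a realization plan, and $\gamma/2\le\gamma'\le\gamma$.

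Call an action a \emph{mistake} if appending it to the preceding sequence lowers $g_m$. Under $\gamma'$, each mistake has conditional probability at most $2\varepsilon$. We realize $\gamma'$ by weights $\rho_1$ on pure strategies whose mistakes all lie on a single sequence. Build random continuation plans with this property from the leaves upward. At an information set, draw an action according to $\gamma'$ and then draw its continuation. When several information sets immediately follow one sequence, couple their continuations so that at most one of them contains a mistake. This is possible because the probabilities of these events sum to at most $2\varepsilon N\le1$.

Let $s\in L_k$ with $k\ge2$ be such a strategy, and let $\varpi$ be the sequence ending with its last mistake. By backward induction, $s$ is optimal among the strategies that play $\varpi$. So $g_m(\varpi)=\lambda_k$, and $\rho_1(s)\le\gamma(\varpi)\le\varepsilon a_{k-1}$. Put $\rho=\rho_0+\rho_1$. For all $s\in L_k$ and $s'\in L_l$ with $l<k$,
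\[
\rho(s)\le(\eta^k+\varepsilon)a_{k-1}\le2\eta\cdot\eta^la_l\le2\eta\,\rho(s').
\]

\paragraph{Step 3: the decision procedure}
By Steps 1 and 2, each kind of tenability fails exactly when a sentence of the following form is true: for all $\varepsilon>0$, there exist numbers $\varepsilon_i$ and realization plans of $\tau^i$ and $\rho^i$ that form an $\varepsilon$-failure. In the fine case, the plan of $\rho^i$ must be an $\varepsilon$-sequence-proper response. This sentence has $O(N)$ real variables.

The plan of $\tau^i$ must lie in the convex hull of at most $2^N$ zero-one vectors of dimension at most $N$. A linear description of this hull can be computed in time $2^{O(N^2)}$ by enumerating affinely independent subsets. All other conditions are Boolean combinations of exponentially many polynomial inequalities of degree at most three.

The questions in part (b) have descriptions of the same size with at most three quantifier blocks. For properness, we use Theorem~1 of \citet{HCD}. A sentence over the reals with a fixed number of quantifier blocks, $k$ variables and $q\ge2$ polynomials of bounded degree can be decided in time $q^{\poly(k)}$ times a polynomial in its length \citep{Re}. This gives the stated bound. \qed

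\end{appendices}

\end{document}
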